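# Sharp Ehrenfest times for Hartree wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Carles proved that a critical semiclassical wave packet for the Hartree equation with kernel $|x|^{-\gamma}$ follows a nonlinear envelope equation up to time $c\log(1/\varepsilon)$, for an unspecified small $c>0$. We obtain the sharp constants in terms of the classical expansion rate $\mu$. The packet always stays localized for $c<1/(2\mu)$. The envelope approximation holds up to $\frac1{6\mu}\log\frac1\varepsilon$ when the coupling is small. On a class of trajectories containing all linearly unstable equilibria, it holds up to this time for data of any size and either sign of the nonlinearity. This rests on a large-data scattering theorem. We compute the error at the threshold and show that some hypothesis is necessary. We also prove superposition on logarithmic times for any number of packets in any dimension, with an improved rate.

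## 1. Setting and results

Let $d\ge1$, $0<\gamma<\min(2,d)$, $K(x)=|x|^{-\gamma}$, $\lambda\in\mathbb R$ and $0<\varepsilon\le1$. For $t\ge0$ consider
$$i\varepsilon\partial_t\psi^\varepsilon+\tfrac{\varepsilon^2}{2}\Delta\psi^\varepsilon=V(t,x)\psi^\varepsilon+\lambda\varepsilon^{1+\gamma/2}(K*|\psi^\varepsilon|^2)\psi^\varepsilon.\tag{1}$$
As in [CC], $V$ is real and smooth, and $\nabla V(t,0)$ and each $\partial_x^\alpha V$ with $|\alpha|\ge2$ are bounded.

We write $\|\cdot\|$ for the $L^2$ norm. Let $z=(y,-i\nabla_y)$, let $z^kf$ be the vector of all $z_{i_1}\cdots z_{i_k}f$, and put $\|f\|_{\Sigma^k}=\sum_{j\le k}\|z^jf\|$. Constants $C$ are independent of $\varepsilon$ and $t$.

Given a trajectory $\dot x=\xi$, $\dot\xi=-\nabla V(t,x)$, set $Q(t)=\nabla^2V(t,x(t))$ and $S(t)=\int_0^t(\frac12|\xi|^2-V(s,x(s)))\,ds$. Define the unitary operator
$$G^\varepsilon(t)f(x)=\varepsilon^{-d/4}f\Big(\frac{x-x(t)}{\sqrt\varepsilon}\Big)e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\varepsilon}.$$
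Then $\psi^\varepsilon=G^\varepsilon u^\varepsilon$ solves (1) if and only if $u^\varepsilon$ solves
$$i\partial_tv=(-\tfrac12\Delta+P+W_v)v,\qquad W_v=\lambda K*|v|^2,\tag{2}$$
with $P$ equal to
$$V^\varepsilon(t,y)=\varepsilon^{-1}\big(V(t,x(t)+\sqrt\varepsilon y)-V(t,x(t))-\sqrt\varepsilon\,y\cdot\nabla V(t,x(t))\big).$$
Take $u^\varepsilon(0)=a$ and put $m=\|a\|^2$. The *envelope* $u$ solves (2) with $P=V^0:=\frac12\langle Q(t)y,y\rangle$ and $u(0)=a$. The approximate solution is $\varphi^\varepsilon=G^\varepsilon u$.

Let $F(t,s)$ be the propagator of $\dot y=\eta$, $\dot\eta=-Q(t)y$. Fix any $\mu>0$ such that
$$\|F(t,s)\|\le C_0e^{\mu(t-s)},\qquad t\ge s\ge0.\tag{3}$$
Such a $\mu$ exists because $Q$ is bounded. If $Q$ is constant with lowest eigenvalue $-\omega^2<0$, one can take $\mu=\omega$.

### Previous results

The main theorem of Cao and Carles [CC, Theorem 1.7] gives, for $a\in\Sigma^3$,
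$$\|\psi^\varepsilon(t)-\varphi^\varepsilon(t)\|\le C\sqrt\varepsilon\,e^{C_1t},\qquad 0\le t\le C_2\log(1/\varepsilon),$$
with unspecified $C_1,C_2$ depending on the data.

For two packets they prove superposition with error $\varepsilon^{\gamma/(2+2\gamma)}$ in the norm $\|f\|_{\Sigma_\varepsilon}=\|f\|+\|\varepsilon\nabla f\|+\|xf\|$. On logarithmic times they require $d=1$, a time-independent potential and distinct classical energies [CC, Theorems 1.9, 1.10].

To my knowledge these remain the best results for (1). Smooth kernels are treated in [APPP, C12], and power and logarithmic nonlinearities in [CF, CD]. The long-time superposition results of [CF, CD] also require $d=1$ and distinct energies.

For the linear equation, the thresholds $\frac1{6\mu}\log\frac1\varepsilon$ for the approximation and $\frac1{2\mu}\log\frac1\varepsilon$ for localization are classical. See [CR, HJ] and the recent account in [T].

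### New results

Call a trajectory a *ridge trajectory* if there are a unit vector $e$, a time $t_0$ and $\omega>0$ such that
$$Q(t)e=-h(t)e,\qquad h(t)\ge\omega^2\qquad(t\ge t_0).\tag{R}$$
Nothing is assumed in the other directions. For time-independent $V$, examples include:

- every equilibrium at which $\nabla^2V$ has a negative eigenvalue;
- in $d=1$, every trajectory converging to a nondegenerate maximum;
- every trajectory in a hyperplane of reflection symmetry across which $V$ is uniformly concave.

**Theorem 1.** *Let $a\in\Sigma^3$.*

**(a)** *There is $\Lambda\ge0$, depending only on $d$, $\gamma$, the bounds on $V$ and $|\lambda|m$, such that*
$$\|\psi^\varepsilon(t)-\varphi^\varepsilon(t)\|\le C\sqrt\varepsilon\int_0^te^{\Lambda(t-s)+3\mu s}\,ds.$$
*Moreover $\Lambda=O(|\lambda|m)$ as $|\lambda|m\to0$. Hence, for some $c_0=c_0(d,\gamma,V)>0$, the condition $|\lambda|m\le c_0\min(1,\mu)$ implies*
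$$\|\psi^\varepsilon(t)-\varphi^\varepsilon(t)\|\le C\sqrt\varepsilon\,e^{3\mu t}\qquad(t\ge0,\ 0<\varepsilon\le1).\tag{4}$$

**(b)** *On a ridge trajectory, (4) holds for every $\lambda\in\mathbb R$ and every $a\in\Sigma^3$.*

**(c)** *For every trajectory, $\lambda\in\mathbb R$, $a\in\mathcal S$, $k\ge1$ and $c<1/(2\mu)$,*
$$\|u^\varepsilon(t)\|_{\Sigma^k}\le Ce^{k\mu t},\qquad0\le t\le c\log(1/\varepsilon).$$
*In particular, on this interval,*
$$\|(x-x(t))\psi^\varepsilon\|+\|(-i\varepsilon\nabla-\xi(t))\psi^\varepsilon\|\le C\sqrt\varepsilon\,e^{\mu t}.$$

If $a\in\mathcal S$ and (4) holds, interpolation with (c) gives $\|u^\varepsilon-u\|_{\Sigma^1}\to0$ up to $c\log(1/\varepsilon)$ for every $c<1/(8\mu)$. This is the norm called $\mathcal H$ in [CC].

Part (b) rests on the next theorem: one repulsive direction disperses every solution, however strong the self-attraction. Let $U_0(t,s)$ be the propagator of $H_0=-\frac12\Delta+V^0$.

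**Theorem 2.** *Assume (R). For every $\lambda\in\mathbb R$ and $a\in\Sigma^3$ there are $\kappa>0$ and $a_+\in L^2$ such that*
$$\int_t^{t+1}\|K*|u(s)|^2\|_{L^\infty}\,ds+\|u(t)-U_0(t,0)a_+\|\le Ce^{-\kappa t}.$$

The time $T_\varepsilon=\frac1{6\mu}\log\frac1\varepsilon$ given by (4) is sharp up to an additive constant.

**Theorem 3.** *Let $V$ be time-independent and let $x(t)\equiv x_0$ be an equilibrium. Suppose that the lowest eigenvalue of $Q$ is $-\mu^2<0$ and is simple, with unit eigenvector $e$. Put $B=\partial_e^3V(x_0)/(18\mu)$. For every $\lambda\in\mathbb R$ and $0\ne a\in\Sigma^4$ there is $\kappa>0$ such that*
$$\big\|u^\varepsilon(t)-e^{-i\sqrt\varepsilon B(e\cdot y)^3}u(t)\big\|\le C\big(\sqrt\varepsilon\,e^{(3\mu-\kappa)t}+\varepsilon e^{4\mu t}\big).\tag{5}$$
*There is an atomless measure $\nu$ on $\mathbb R$, of mass $m$, such that for every $s\in\mathbb R$,*
$$\lim_{\varepsilon\to0}\|(\psi^\varepsilon-\varphi^\varepsilon)(T_\varepsilon+s)\|^2=4\int\sin^2\big(\tfrac12Be^{3\mu s}r^3\big)\,d\nu(r).$$
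*If $B\ne0$, this limit is positive for every $s$.*

Without (R), the smallness condition in Theorem 1(a) has the correct order.

**Proposition 4.** *Let $d=2$. There is $c>0$ with the following property. For each small $\lambda>0$ there are a potential $V$, an equilibrium at which (3) holds for every $\mu>0$, and $a\in\Sigma^3$ with $m=1$, such that (4) fails whenever $\mu<c\lambda$. The bounds on $V$ are uniform in $\lambda$.*

Finally, take $N$ trajectories with pairwise distinct initial points $(x_j(0),\xi_j(0))$, and nonzero profiles $a_j$ of mass $m_j$. Let $\varphi_j^\varepsilon=G_j^\varepsilon u_j$ be the corresponding approximate solutions. Define
$$\Theta_j^\varepsilon(t)=\lambda\sum_{l\ne j}m_l\int_0^t\Big\langle\frac{x_j(s)-x_l(s)}{\sqrt\varepsilon}\Big\rangle^{-\gamma}ds,\qquad
D_\gamma(\varepsilon)=\begin{cases}\varepsilon^{\gamma/2}&\gamma<1,\\ \sqrt\varepsilon\,(1+\log\frac1\varepsilon)&\gamma=1,\\ \sqrt\varepsilon&\gamma>1,\end{cases}$$
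where $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem 5.** *Let $a_j\in\Sigma^k$ with $k\ge3$, and let $\psi^\varepsilon$ solve (1) with datum $\sum_j\varphi_j^\varepsilon(0)$. Then for all $t\ge0$,*
$$\Big\|\psi^\varepsilon-\sum_je^{-i\Theta_j^\varepsilon}\varphi_j^\varepsilon\Big\|\le C\sqrt\varepsilon\,e^{Ct},\qquad
\Big\|\psi^\varepsilon-\sum_j\varphi_j^\varepsilon\Big\|\le CD_\gamma(\varepsilon)e^{Ct}.\tag{6}$$
*The second bound holds in $\Sigma_\varepsilon$ with $D_\gamma(\varepsilon)+\varepsilon^{(k-1)/(2k)}$ in place of $D_\gamma(\varepsilon)$.*

*Let $N\ge2$, $\lambda\neq0$ and $t>0$ be fixed. The $L^2$ rate $D_\gamma$ is attained if $\gamma<1$. It is also attained if $\gamma=1$ and two of the positions $x_j$ coincide at some time in $[0,t]$.*

Since $\gamma/(2+2\gamma)<\min(\gamma/2,1/3)$, these rates improve those of [CC] for every $\gamma$, in both norms.

**Borrowed ideas.** Operators like $J$ in Section 4 were used by Carles [C03]. He proved scattering for defocusing power nonlinearities in a repulsive harmonic potential, and treated focusing ones when the potential is strong enough. The measure $\nu$ is analogous to the asymptotic velocity of linear scattering theory [BCHM]. The two-stage argument in Step 3 of Section 4 is in the spirit of Froese and Herbst [FH]. Phases like $\Theta_j^\varepsilon$ appear for smooth kernels in [C12].

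## 2. Three lemmas

Call a real potential $P$ *admissible* if it is smooth, $\nabla P(t,0)=0$, and $|\partial_y^\alpha P|\le C_\alpha$ for $|\alpha|\ge2$. The potentials $V^\varepsilon$, $0\le\varepsilon\le1$, are uniformly admissible.

Fix $\sigma\in(\gamma,\min(2,d))$ and set
$$p=\frac{2d}{d-\sigma},\qquad q=\frac4\sigma,\qquad S(I)=L^\infty(I;L^2)\cap L^q(I;L^p).$$
We use the Strichartz estimate that follows from [F, KT]. If $i\partial_tf=(-\frac12\Delta+P)f+E$ on $I=[s,s+\tau]$ with $\tau\le1$, then
$$\|f\|_{S(I)}\le C\big(\|f(s)\|+\|E\|_{L^1(I;L^2)}\big),$$
where $C$ depends on $P$ only through the $C_\alpha$. We also use the energy estimate $\frac d{dt}\|f\|\le\|E\|$, which remains valid when a real potential in $L^1_{\rm loc}L^\infty$ is added to $P$.

Define the translation-invariant norm $\|f\|_K=\|K*|f|^2\|_{L^\infty}^{1/2}$. Cauchy–Schwarz gives $(K*|f_1f_2|)^2\le(K*|f_1|^2)(K*|f_2|^2)$. Since $K$ is even, it follows that
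$$\|K*|f_1f_2|\|_{L^\infty}\le\|f_1\|_K\|f_2\|_K,\qquad
\|(K*|f_1f_2|)f_3\|\le\|f_1\|\,\|f_2\|_K\|f_3\|_K.\tag{7}$$

Throughout, $\chi$ is a smooth radial cutoff with $\mathbf 1_{|y|\le1}\le\chi\le\mathbf 1_{|y|\le2}$. For $0<\eta\le1$ write $K=K_\eta+K^\eta$, where $K_\eta=\chi(\cdot/\eta)K$. Then (7) also holds for $K_\eta$. Hölder's inequality and direct differentiation give
$$\|f\|_{K_\eta}^2\le C\eta^{\sigma-\gamma}\|f\|_{L^p}^2,\qquad\|\partial^\alpha K^\eta\|_{L^\infty}\le C\eta^{-\gamma-|\alpha|}.\tag{8}$$
Taking $\eta=1$, we get for $|I|\le1$
$$\|f\|_K\le C\|f\|_{H^1},\qquad\int_I\|f\|_K^2\,dt\le C|I|^{1-\sigma/2}\|f\|_{S(I)}^2.\tag{9}$$

By (7), (9) and the usual contraction argument, (2) is globally well posed in each $\Sigma^k$ and conserves mass; see [CC, Section 3]. We freely use the interpolation inequality $\|f\|_{\Sigma^j}\le C\|f\|^{1-j/k}\|f\|_{\Sigma^k}^{j/k}$.

**Lemma 6.** *Let $P$ be admissible and let $v\in C(\mathbb R_+;\Sigma^k)$ solve (2), with mass $m$. Then*
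$$\sum_{j\le k}\|z^jv\|_{S([s,s+1])}\le C\|v(s)\|_{\Sigma^k},\tag{10}$$
*where $C$ depends only on $d,\gamma,k$, the $C_\alpha$ and an upper bound for $|\lambda|m$. For $k\ge1$ there is $\theta_k\in(0,1)$ such that*
$$\int_s^{s+1}\|[z^k,W_v]v\|\,dt\le C\big(1+\|v(s)\|_{\Sigma^k}\big)^{1-\theta_k},\tag{11}$$
*where $C$ may also depend on $\lambda$ and $m$.*

*Proof.* Replacing $v$ by $v/\sqrt m$ and $\lambda$ by $\lambda m$, assume $m=1$. Put $X_j=\sum_{i\le j}\|z^iv\|_{S([s,s+\tau])}$. Commute the equation with $z^i$, $i\le k$. Strichartz, (7) and (9) give
$$X_k\le C\|v(s)\|_{\Sigma^k}+C\tau X_k+C|\lambda|\tau^{1-\sigma/2}\sum_{j_1+j_2+j_3\le k}X_{j_1}X_{j_2}X_{j_3}.$$
For $k=0$ and small $\tau$, a continuity argument gives $X_0\le C$. For $k\ge1$, the terms containing $X_k$ are absorbed when $\tau$ is small. By induction and interpolation, the other terms are at most $C\|v(s)\|_{\Sigma^k}$. Iterating over finitely many intervals proves (10).

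The commutator in (11) is a sum of terms $(\partial^\alpha W_v)z^jv$ with $|\alpha|\ge1$ and $|\alpha|+j\le k$. In the $K_\eta$ part let the derivatives fall on $|v|^2$. In the $K^\eta$ part let them fall on the kernel. With $X=1+\|v(s)\|_{\Sigma^k}$, estimates (7), (8), (10) and interpolation bound the integral by
$$C\eta^{\sigma-\gamma}X+C\eta^{-\gamma-k}X^{1-1/k}.$$
Choose $\eta^{\sigma+k}=X^{-1/k}$. ∎

Iterating (10) gives the rough bound
$$\|v(t)\|_{\Sigma^k}\le Ce^{Ct}\|v(0)\|_{\Sigma^k}.\tag{12}$$
Because (11) is sublinear, the nonlinearity in fact does not increase the exponent.

**Lemma 7.** *Let $P=V^0+R$ be admissible, with $|\partial^\alpha R|\le C_\alpha\delta$ for $|\alpha|\ge2$, where $0\le\delta\le1$. For $k\ge1$, solutions of (2) satisfy*
$$\|v(t)\|_{\Sigma^k}\le Ce^{(k\mu+C\delta)t}\big(1+\|v(0)\|_{\Sigma^k}\big),$$
*with $C$ independent of $\delta$.*

*Proof.* For fixed $t$, the components of $F(t,s)z$ commute with $i\partial_s-H_0(s)$. The energy estimate for $F(t,s)^{\otimes k}z^kv(s)$ therefore gives
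$$\|z^kv(t)\|\le\|F(t,0)\|^k\|z^kv(0)\|+\int_0^t\|F(t,s)\|^k\,\|[z^k,R+W_v]v(s)\|\,ds.\tag{13}$$
Since $|\nabla R|\le C\delta|y|$, we have $\|[z^k,R]v\|\le C\delta\|v\|_{\Sigma^k}$. Put
$$Y(t)=\sup_{s\le t}e^{-k\mu s}\big(1+\|v(s)\|_{\Sigma^k}\big).$$
By (3), (11) and (13),
$$Y(t)\le CY(0)+C\delta\int_0^tY(s)\,ds+CY(t)^{1-\theta_k}\sum_{l\ge0}e^{-\theta_kk\mu l}.$$
The last term is at most $\frac12Y(t)+C$. Gronwall's lemma concludes. ∎

**Lemma 8.** *Let $v,\tilde v\in C(\mathbb R_+;\Sigma^1)$. Suppose that $v$ solves (2) and that*
$$i\partial_t\tilde v=(-\tfrac12\Delta+P+W_{\tilde v})\tilde v+E,\qquad E\in L^1_{\rm loc}L^2.$$
*Put $A(t)=|\lambda|\int_0^t(\|v\|_K+\|\tilde v\|_K)\|\tilde v\|_K\,ds$. Then*
$$\|(v-\tilde v)(t)\|\le e^{A(t)}\|(v-\tilde v)(0)\|+\int_0^te^{A(t)-A(s)}\|E(s)\|\,ds.$$

*Proof.* The difference $f=v-\tilde v$ solves
$$i\partial_tf=(-\tfrac12\Delta+P+W_v)f+(W_v-W_{\tilde v})\tilde v-E.$$
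By (7), $\|(W_v-W_{\tilde v})\tilde v\|\le A'(t)\|f\|$. Apply the energy estimate and Gronwall's lemma. ∎

## 3. Proof of Theorem 1

**(a)** Apply Lemma 8 with $P=V^\varepsilon$, $v=u^\varepsilon$ and $\tilde v=u$. Since $|V^\varepsilon-V^0|\le C\sqrt\varepsilon|y|^3$, Lemma 7 with $\delta=0$ gives
$$\|E(s)\|\le C\sqrt\varepsilon\,e^{3\mu s}.$$
By (9) and (10), $A(s+1)-A(s)\le\Lambda:=C|\lambda|m$, where $C$ stays bounded for bounded $|\lambda|m$. Thus $A(t)-A(s)\le\Lambda(t-s+1)$, which proves (a).

**(b)** By Cauchy–Schwarz, (9), (10) and Theorem 2 (proved in Section 4),
$$A(\infty)\le C\sum_{l\ge0}\Big(\int_l^{l+1}\|u\|_K^2\,dt\Big)^{1/2}\le C,\tag{14}$$
uniformly in $\varepsilon$. Lemma 8 now gives (4).

**(c)** Put
$$\delta=\frac1{1+\log(1/\varepsilon)},\qquad\ell=\frac{\delta}{\sqrt\varepsilon}\ge\frac12,\qquad R=\chi(y/\ell)(V^\varepsilon-V^0).$$
For $|y|\le2\ell$ and every $\alpha$, Taylor's formula gives $|\partial^\alpha(V^\varepsilon-V^0)|\le C_\alpha\delta\ell^{2-|\alpha|}$. So $R$ satisfies the hypothesis of Lemma 7.

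Let $\tilde v$ solve (2) with $P=V^0+R$ and datum $a$. For $t\le c\log(1/\varepsilon)$ we have $\delta t\le c$, so $\|\tilde v(t)\|_{\Sigma^j}\le C_je^{j\mu t}$ for every $j$. Its residual in the equation with potential $V^\varepsilon$ satisfies, for $j\ge2$,
$$\|E\|\le C\big\||y|^2\mathbf 1_{|y|\ge\ell}\,\tilde v\big\|\le C_j\ell^2\big(\varepsilon^{1/2-c\mu}/\delta\big)^j.$$
Since $c\mu<1/2$, this is $O(\varepsilon^\infty)$. Also $e^{A(t)}\le C\varepsilon^{-C}$, so Lemma 8 gives $\|u^\varepsilon-\tilde v\|=O(\varepsilon^\infty)$.

By (12), both functions are $O(\varepsilon^{-C})$ in $\Sigma^{2k}$. Interpolation gives $\|u^\varepsilon-\tilde v\|_{\Sigma^k}=O(\varepsilon^\infty)$, which proves (c). ∎

## 4. Proof of Theorem 2

Shift time so that $t_0=0$. Write $y=(r,y')$ with $r=e\cdot y$, and $W=W_u$. Since $Q$ is symmetric, $\partial_rV^0=-h(t)r$. Choose $\Omega$ with $\omega^2\le h\le\Omega^2$.

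Let $\dot w=h-w^2$ with $w(0)=\omega$. Then $\omega\le w\le\Omega$ for all $t\ge0$. Set
$$b(t)=\exp\int_0^tw,\qquad J=-i\partial_r-w(t)r,\qquad M(t)=\|\partial_rW(t)\|_{L^\infty}.$$
Note that $\ddot b=hb$.

### Step 1. Bounds on $Ju$ and on the force

Direct computation gives
$$(i\partial_t-H_0-W)Ju=-iwJu-i(\partial_rW)u,\qquad\partial_r|u|^2=-2\operatorname{Im}(\bar uJu).\tag{15}$$
The energy estimate and (7) yield
$$\tfrac d{dt}\|Ju\|\le\big(-\omega+2|\lambda|\,\|u\|_K^2\big)\|Ju\|.\tag{16}$$
If we instead split the kernel and let $\partial_r$ fall on $K^\eta$, we get
$$\tfrac d{dt}\|Ju\|\le\big(-\omega+2|\lambda|\,\|u\|_{K_\eta}^2\big)\|Ju\|+C_\eta.$$
By (8) and (10) with $k=0$, we can fix $\eta$ so that $2|\lambda|\int_s^{s+1}\|u\|_{K_\eta}^2\le\omega/2$ for all $s$. Hence $\|Ju(t)\|$ is bounded.

It follows that $\|(i\partial_t-H_0)Ju\|\le C(1+\|u\|_K^2)$. Strichartz then bounds $\|Ju\|_{S([s,s+1])}$ uniformly in $s$. Since $M\le2|\lambda|\,\|u\|_K\|Ju\|_K$, estimate (9) gives
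$$\sup_t\|Ju(t)\|<\infty,\qquad\sup_s\int_s^{s+\tau}M\,dt\le C\tau^{1-\sigma/2}\quad(0<\tau\le1).\tag{17}$$

### Step 2. The asymptotic distribution

Define the following functions of $(t,r)$, with no integration if $d=1$:
$$\rho=\int|u|^2dy',\qquad j=\int\operatorname{Im}(\bar u\,\partial_ru)\,dy',\qquad\mathcal E=\int|\partial_ru|^2dy',\qquad\mathcal J=\int|Ju|^2dy'.$$
We have $u\in C(\Sigma^3)\cap C^1(\Sigma^1)$, so the local mass and momentum laws hold. Integrated in $y'$, they read
$$\partial_t\rho+\partial_rj=0,\qquad\partial_tj+\partial_r\big(\mathcal E-\tfrac14\partial_r^2\rho\big)=hr\rho+\mathcal F,\qquad|\mathcal F|\le M\rho,\tag{18}$$
where $\mathcal F=-\int(\partial_rW)|u|^2dy'$. Moreover
$$(j-wr\rho)^2\le\rho\mathcal J,\qquad\mathcal E\le2\mathcal J+2\Omega^2r^2\rho.\tag{19}$$

Let $\nu_t$ be the image of $\rho(t,r)\,dr$ under $r\mapsto r/b(t)$. For $\phi\in C_c^1(\mathbb R)$,
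$$\Big|\frac d{dt}\int\phi\,d\nu_t\Big|=\frac1b\Big|\int\phi'(r/b)(j-wr\rho)\,dr\Big|\le\frac{C\|\phi'\|_{L^\infty}}{b}.$$
Since $\int_t^\infty b^{-1}\le(\omega b(t))^{-1}$, the measures $\nu_t$ converge vaguely to a measure $\nu$, and
$$\Big|\int\phi\,d\nu_t-\int\phi\,d\nu\Big|\le\frac{C\|\phi'\|_{L^\infty}}{b(t)}.\tag{20}$$
Taking $\phi=\chi(\cdot/R)$ and $R\to\infty$ shows that $\nu$ has mass $m$. The convergence therefore holds against all bounded continuous functions.

### Step 3. The measure $\nu$ has no atoms

Suppose $\nu(\{c\})>0$. The path $X(t)=cb(t)e$ solves $\ddot X=-QX$, so
$$u(t,y+X)\,e^{-i\dot X\cdot(y+X/2)}$$
solves the same envelope equation. Its limit measure is $\nu$ translated by $-c$. We may thus assume $c=0$.

Apply (20) with $\phi=\chi(b(t)\,\cdot/R)$. For a fixed large $R$, this gives
$$\int_{|r|\le2R}\rho(t,r)\,dr\ge\nu(\{0\})-\frac CR\ge\tfrac12\nu(\{0\})\qquad\text{for all }t\ge0.\tag{21}$$
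We show that such permanent trapping is impossible.

*Smoothing the force in time.* Put $\delta=\sqrt{\omega/2}$. By (17), fix $\tau$ with $\int_t^{t+\tau}M\le\delta$ for all $t$. Define
$$n(t)=-\frac1\tau\int_t^{t+\tau}(t+\tau-s)M(s)\,ds.$$
Then
$$|n|\le\delta,\qquad M-\dot n=\frac1\tau\int_t^{t+\tau}M\le\frac\delta\tau.\tag{22}$$

*Averaging.* Fix an even $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. For a function $Z(t,r)$ put
$$\overline Z(r)=\lim_{i\to\infty}\frac1{T_i}\int_0^{T_i}(\zeta*Z(t))(r)\,dt.$$
We apply this to finitely many functions $Z$. By (17), (19) and (22), each satisfies $\sup_s\int_s^{s+1}\int_{-R'}^{R'}|Z|\,dr\,dt<\infty$ for every $R'$. By Arzelà–Ascoli, there is one sequence $T_i\to\infty$ along which all these limits exist in $C^\infty_{\rm loc}$.

The operation is linear and monotone, commutes with $\partial_r$, and obeys Cauchy–Schwarz. It annihilates $\partial_t\rho$, $\partial_tj$ and $\partial_t(n\rho)$, because $\rho$, $j$ and $n\rho$ are bounded in $L^\infty_tL^1_{\rm loc}$.

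Fatou's lemma shows that $\overline\rho$, $\overline\rho''$ and $\overline{\mathcal J}$ are integrable on $\mathbb R$. By (21), $\overline\rho\not\equiv0$. Replacing $e$ by $-e$ if necessary, we have $\overline\rho(r_0)>0$ for some $r_0>0$.

*The averaged flux vanishes.* By (18), $\overline j$ is constant. By (19), $|\overline j|\le C\langle r\rangle(\overline\rho+\overline{\mathcal J})$. Thus $\overline j/\langle r\rangle$ is integrable, which forces $\overline j=0$.

For $|r|\ge2$, (19) now gives
$$\tfrac\omega2|r|\,\overline\rho\le|\overline{wr\rho}|=|\overline{j-wr\rho}|\le(\overline\rho\,\overline{\mathcal J})^{1/2}.$$
So $r^2\overline\rho$ is integrable. By (19), so is $\overline{\mathcal E}$. Since $|j|\le\rho+\mathcal E$, so is $\overline{nj}$. Therefore
$$\Pi:=\overline{\mathcal E}+\overline{nj}-\tfrac14\overline\rho''\in L^1(\mathbb R).$$

*A differential inequality.* The continuity equation gives $(\overline{nj})'=\overline{\dot n\rho}$. By (18) and (22), for $r\ge0$,
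$$\Pi'=\overline{hr\rho}+\overline{\mathcal F}+\overline{\dot n\rho}\ge(\omega^2r-L)\overline\rho,\qquad L:=\Omega^2+\delta/\tau.$$
Integrate up to a sequence of points tending to $+\infty$ along which $\Pi\to0$. This gives
$$-\Pi(r)\ge\int_r^\infty(\omega^2s-L)\,\overline\rho(s)\,ds.$$
On the other hand, Cauchy–Schwarz gives
$$\tfrac14(\partial_r\rho)^2\le\rho\int\big|\partial_ru+\tfrac i2nu\big|^2dy'=\rho\big(\mathcal E+nj+\tfrac14n^2\rho\big).$$
After averaging, $\frac14(\overline\rho')^2\le\overline\rho\,(\overline{\mathcal E}+\overline{nj}+\frac14\delta^2\overline\rho)$.

Put $g=\log\overline\rho$. At every $r>0$ where $\overline\rho(r)>0$, these inequalities combine to give
$$g''(r)+\delta^2\ge4\int_r^\infty(\omega^2s-L)\frac{\overline\rho(s)}{\overline\rho(r)}\,ds.\tag{23}$$

*First, $\overline\rho$ vanishes on $[r_1,\infty)$, where $r_1=2L/\omega^2$.* Suppose $\overline\rho(r_2)>0$ for some $r_2\ge r_1$. By (23), $g''\ge-\delta^2$ to the right of $r_2$ as long as $\overline\rho>0$. So $g$ cannot tend to $-\infty$ at a finite point, and $\overline\rho>0$ on $[r_2,\infty)$.

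The same bound gives $g'(s)\ge-2\delta^2s$ for large $s$. For large $r$, (23) then yields
$$g''(r)+\delta^2\ge2\omega^2\int_r^\infty s\,e^{-\delta^2(s^2-r^2)}\,ds=\frac{\omega^2}{\delta^2}=2\omega.$$
Thus $g''\ge3\omega/2$ for large $r$, contradicting $\overline\rho\in L^1$.

*Second, this is incompatible with $\overline\rho(r_0)>0$.* For large $\beta$, the function $\overline\rho(r)e^{\beta r^2}$ attains its positive maximum over $[0,\infty)$ at some $r_\beta\in(0,r_1)$. There $g''(r_\beta)\le-2\beta$, and $\overline\rho(s)\le\overline\rho(r_\beta)$ for $s\ge r_\beta$. So (23) gives
$$-2\beta+\delta^2\ge-4Lr_1,$$
which is false for large $\beta$. Hence $\nu$ has no atoms.

### Step 4. Exponential decay

Since $\nu$ is finite and atomless, its mass on intervals of length $\ell$ tends to zero uniformly as $\ell\to0$. Apply (20) to translates of $\chi(\cdot/\ell)$, and let $t\to\infty$ and then $\ell\to0$. For every fixed $R$ this gives
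$$m_R(t):=\sup_c\int_{|r-c|\le R}\rho(t,r)\,dr\longrightarrow0\qquad(t\to\infty).$$
Splitting the kernel and using (8) and (10), we get
$$\int_s^{s+1}\|u\|_K^2\,dt\le C\eta^{\sigma-\gamma}+\eta^{-\gamma}\sup_{t\ge s}m_R(t)+mR^{-\gamma}.\tag{24}$$
As $\eta$ and $R$ are arbitrary, the left side tends to zero as $s\to\infty$.

Now (16) gives $\|Ju(t)\|\le Ce^{-\omega t/2}$. By (15),
$$\|\rho(t)\|_{L^\infty}\le\|\partial_r\rho(t)\|_{L^1}\le2\sqrt m\,\|Ju(t)\|,$$
so $m_R(t)\le CRe^{-\omega t/2}$. Choose $R=1/\eta=e^{\omega s/8}$ in (24). Since $\gamma<2$, all three terms decay exponentially.

Finally, $\|W_uu\|\le|\lambda|\sqrt m\,\|u\|_K^2$. By Duhamel's formula, $U_0(0,t)u(t)$ converges exponentially fast in $L^2$. ∎

**Remark.** The constant $1/(2\mu)$ in Theorem 1(c) is sharp for every $\lambda$ and every $a\ne0$. For $V=-\mu^2|x|^2/2$ we have $u^\varepsilon=u$. At $t=\frac1{2\mu}\log\frac1\varepsilon$, the distribution of $e\cdot(x-x(t))$ under $|\psi^\varepsilon|^2dx$ is $\nu_t$, whose limit has no atoms.

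## 5. Sharpness

### Proof of Theorem 3

Use the notation of Section 4 with $w\equiv\mu$ and $b=e^{\mu t}$. Lemma 7 gives $\|u(t)\|_{\Sigma^k}\le Ce^{k\mu t}$ for $k\le4$, and (17) gives $\|Ju\|\le C$.

Since the lowest eigenvalue is simple, the block of $F$ acting on $z'=(y',-i\nabla_{y'})$ is bounded by $Ce^{\mu'(t-s)}$ for some $\mu'\in((1-\theta_1)\mu,\mu)$. Apply (13) with $k=1$ to this block and use (11):
$$\|z'u(t)\|\le Ce^{\mu't}+C\sum_{0\le l\le t}e^{\mu'(t-l)}e^{(1-\theta_1)\mu l}\le Ce^{\mu't}.$$
Put $\kappa=(\mu-\mu')/3$. For $f=Ju$ or $f=y'u$, Hölder's inequality gives
$$\||y|^2f\|\le\|f\|^{1/3}\||y|^3f\|^{2/3}\le Ce^{(3\mu-\kappa)t}.$$

Let $\tilde v=e^{-i\sqrt\varepsilon Br^3}u$. Then $W_{\tilde v}=W_u$. Using $-i\partial_r=J+\mu r$, the residual of $\tilde v$ for $P=V^\varepsilon$ is given by
$$e^{i\sqrt\varepsilon Br^3}E=\big(V^0-V^\varepsilon+3\mu B\sqrt\varepsilon\,r^3\big)u+3B\sqrt\varepsilon\,(r^2Ju-iru)-\tfrac92B^2\varepsilon r^4u.$$
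Since $3\mu B=\frac16\partial_e^3V(x_0)$, the first bracket is $O(\sqrt\varepsilon|y|^2|y'|+\varepsilon|y|^4)$. Hence $\|E(t)\|$ is bounded by the right side of (5).

The initial error is $O(\sqrt\varepsilon)$, and (14) applies because $|\tilde v|=|u|$. Lemma 8 proves (5).

At $t=T_\varepsilon+s$ the right side of (5) tends to zero, while
$$\|\tilde v(t)-u(t)\|^2=4\int\sin^2\big(\tfrac12Be^{3\mu s}r^3\big)\,d\nu_t(r).$$
Step 2 gives the stated limit. If $B\ne0$, the integrand has only countably many zeros, so Step 3 shows that the limit is positive. ∎

### Proof of Proposition 4

For a real $s$ to be chosen, put
$$V(x)=\tfrac12x_1^2+\tfrac12(2+s\lambda)^2x_2^2+\chi(x)x_1^2x_2,$$
and take the equilibrium $x=0$. Then $F$ is bounded, so (3) holds for every $\mu>0$.

*A standing wave.* At $\lambda=0$, the eigenvalue $7/2$ of $H_0$ is double. Its real normalized Hermite eigenfunctions are $\phi$, of index $(0,1)$ and odd in $y_2$, and $\zeta$, of index $(2,0)$ and even in $y_2$.

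Apply the analytic implicit function theorem on real functions in $\Sigma^2$ that are odd in $y_2$. It gives $(a,\varpi)$, analytic in $\lambda$ and equal to $(\phi,7/2)$ at $\lambda=0$, with
$$(H_0+W_a)a=\varpi a,\qquad\|a\|=1.$$
Since $W_a\in W^{1,\infty}$, the equation gives $a\in\Sigma^3$. The envelope is $u=e^{-i\varpi t}a$.

*The first corrector.* Set
$$L_-=H_0+W_a-\varpi,\qquad L_+f=L_-f+2\lambda a\,K*(af).$$
Both operators preserve evenness in $y_2$, and we restrict them to even functions. Let $f=f_1+if_2\in C(\mathbb R_+;\Sigma^2)$ solve, with $f(0)=0$,
$$\partial_t\binom{f_1}{f_2}=\mathcal L\binom{f_1}{f_2}-\binom0{y_1^2y_2a},\qquad\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}.$$
Put $R=V^\varepsilon-V^0=\sqrt\varepsilon\chi(\sqrt\varepsilon y)y_1^2y_2$. The residual of $\tilde v=e^{-i\varpi t}(a+\sqrt\varepsilon f)$ satisfies
$$e^{i\varpi t}E=(\sqrt\varepsilon y_1^2y_2-R)a-\sqrt\varepsilon Rf+O_{L^2}(\varepsilon),$$
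locally uniformly in $t$. Since $|R|\le C|y|^2$ and $R\to0$ pointwise, dominated convergence gives $E=o(\sqrt\varepsilon)$ in $L^1_{\rm loc}L^2$.

By Lemma 8, $\varepsilon^{-1/2}\|u^\varepsilon(t)-u(t)\|\to\|f(t)\|$ for each $t$. So (4) would imply $\|f(t)\|\le Ce^{3\mu t}$.

*Instability.* Put
$$c_1=\int(K*\phi^2)(\zeta^2-\phi^2),\qquad c_2=\int\big(K*(\phi\zeta)\big)\phi\zeta.$$
We have $c_2>0$ because $\widehat K>0$. Up to $O(\lambda^2)$,
$$\langle L_-\zeta,\zeta\rangle=\lambda(c_1-s),\qquad\langle L_+\zeta,\zeta\rangle=\lambda(c_1-s+2c_2).$$
Choose $s=c_1+c_2$.

At $\lambda=0$, $\mathcal L$ is skew-adjoint with compact resolvent and kernel $\mathbb C^2\otimes\zeta$. The compression of $\partial_\lambda\mathcal L$ to this kernel is $-c_2\begin{pmatrix}0&1\\1&0\end{pmatrix}$, which has the simple eigenvalues $\pm c_2$. By analytic perturbation theory for a semisimple eigenvalue [K, II.2.3 and VII.1–2], $\mathcal L$ has an eigenvalue $\Gamma=c_2\lambda+o(\lambda)$, with a left eigenvector tending to $(\zeta,-\zeta)$ in $L^2$.

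The pairing $\alpha(t)$ of $(f_1,f_2)$ with this left eigenvector solves $\dot\alpha=\Gamma\alpha+\beta$ with $\alpha(0)=0$, where $\beta\to\int y_1^2y_2\phi\zeta\ne0$ as $\lambda\to0$. For small $\lambda$, therefore, $\|f(t)\|\gtrsim e^{c_2\lambda t/2}$ for large $t$. So (4) fails when $\mu<c_2\lambda/6$. ∎

## 6. Proof of Theorem 5

**Lemma 9.** *Let $X=x_j-x_l$ with $j\ne l$. For every $\beta>0$,*
$$\int_0^t\langle X(s)/\sqrt\varepsilon\rangle^{-\beta}ds\le Ce^{Ct}D_\beta(\varepsilon).$$

*Proof.* Since $\nabla^2V$ is bounded, $|\ddot X|\le L|X|$ for some $L\ge1$. So $Y=|X|+|\dot X|$ satisfies $|\dot Y|\le LY$, and $Y(s)\ge Y(0)e^{-Ls}>0$.

Fix $\tau\le1$ with $L\tau e^{L\tau}\le1$. On a closed interval $I$ of length $\tau$, let $s_0$ minimize $|X|$. For $s\in I$, Taylor's formula gives
$$|s-s_0|\,|\dot X(s_0)|\le2|X(s)|+\tfrac12|s-s_0|Y(s_0).$$
Also $|s-s_0|\,|X(s_0)|\le|X(s)|$. Adding these inequalities gives
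$$|X(s)|\ge\tfrac16Y(s_0)|s-s_0|.$$
Cover $[0,t]$ by $O(1+t)$ such intervals. Each contributes at most
$$Ce^{Ct}\int_{-1}^1\langle s/\sqrt\varepsilon\rangle^{-\beta}ds\le Ce^{Ct}D_\beta(\varepsilon).\qquad∎$$

**The residual.** Work in the frame of the first packet. Set
$$v=(G_1^\varepsilon)^{-1}\psi^\varepsilon,\qquad v_j=e^{-i\Theta_j^\varepsilon}(G_1^\varepsilon)^{-1}\varphi_j^\varepsilon,\qquad\tilde v=\sum_jv_j,\qquad c_j=\frac{x_j-x_1}{\sqrt\varepsilon}.$$
Then $|v_j(t,y)|=|u_j(t,y-c_j)|$. The residual of $\tilde v$ is
$$E=\sum_jE_j-\lambda\sum_{j\ne l}\big(K*|v_l|^2-m_l\langle c_j-c_l\rangle^{-\gamma}\big)v_j-\lambda\sum_{j\ne l}\big(K*(v_j\bar v_l)\big)\tilde v.$$
Here $E_j$ is the Taylor error for the $j$-th packet. By (12), $\|E_j\|\le C\sqrt\varepsilon\,\|u_j\|_{\Sigma^3}\le C\sqrt\varepsilon e^{Ct}$.

Put $\beta=1+\min(1,\gamma)\in(1,2]$. For $c,h\in\mathbb R^d$,
$$|K(c+h)-\langle c\rangle^{-\gamma}|\le C\langle c\rangle^{-\beta}\langle h\rangle^2\big(1+K(c+h)\big).$$
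For $|c|\ge\max(1,2|h|)$ this follows from the mean value theorem. Otherwise $\langle c\rangle\le2\langle h\rangle$, and it is immediate.

Apply it with $c=c_j-c_l$ and $h=y-\tilde y$, where $y$ and $\tilde y$ are the arguments of $u_j$ and $u_l$. Since $\langle h\rangle^2\le2\langle y\rangle^2\langle\tilde y\rangle^2$, each term of the second sum has norm at most
$$C\langle c\rangle^{-\beta}\|\langle y\rangle^2u_j\|\big(\|\langle y\rangle u_l\|^2+\|\langle y\rangle u_l\|_K^2\big).$$
For the third sum use $\langle c\rangle^2\le2\langle y-c_j\rangle^2\langle y-c_l\rangle^2$ and (7):
$$\|K*(v_j\bar v_l)\|_{L^\infty}\le2\langle c\rangle^{-2}\|\langle y\rangle^2u_j\|_K\|\langle y\rangle^2u_l\|_K.$$
By (9) and (12), both expressions are at most $Ce^{Ct}\langle c\rangle^{-\beta}$. Since $\beta>1$, Lemma 9 gives
$$\int_0^t\|E(s)\|\,ds\le C\sqrt\varepsilon\,e^{Ct}.$$

**Upper bounds.** The mass of $v$ is bounded uniformly in $\varepsilon$, and $\|\tilde v\|_K\le\sum_j\|u_j\|_K$. So (9) and (10) give $A(t)\le C(1+t)$, and Lemma 8 proves the first bound in (6). Lemma 9 gives $|\Theta_j^\varepsilon(t)|\le Ce^{Ct}D_\gamma(\varepsilon)$, which proves the second.

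The trajectories grow at most exponentially. Up to a phase, $v_j$ is thus a phase-space translate of $u_j$ by a vector of length $O(\varepsilon^{-1/2}e^{Ct})$. Together with (12), this gives
$$\|v\|_{\Sigma^k}+\|\tilde v\|_{\Sigma^k}\le C\varepsilon^{-k/2}e^{Ct}.$$
By interpolation,
$$\|G_1^\varepsilon(v-\tilde v)\|_{\Sigma_\varepsilon}\le Ce^{Ct}\|v-\tilde v\|+C\sqrt\varepsilon\,\|v-\tilde v\|_{\Sigma^1}\le C\varepsilon^{(k-1)/(2k)}e^{Ct}.$$
Since $\|\varphi_j^\varepsilon\|_{\Sigma_\varepsilon}\le Ce^{Ct}$, removing the phases costs at most $CD_\gamma(\varepsilon)e^{Ct}$.

**Lower bound.** Fix $t>0$. All terms of $\Theta_j^\varepsilon(t)$ have the sign of $\lambda$, so $|\Theta_j^\varepsilon(t)|\gtrsim\varepsilon^{\gamma/2}$. If $\gamma=1$ and $x_j(s_0)=x_l(s_0)$ for some $s_0\in[0,t]$, then $|x_j(s)-x_l(s)|\lesssim|s-s_0|$, so $|\Theta_j^\varepsilon(t)|\gtrsim D_1(\varepsilon)$.

The points $(x_j(t),\xi_j(t))$ are distinct, and phase-space translations tend weakly to zero at infinity. Hence $\langle\varphi_j^\varepsilon(t),\varphi_l^\varepsilon(t)\rangle\to0$ for $j\ne l$. As every $\Theta_j^\varepsilon(t)$ tends to zero, in both cases of the theorem
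$$\Big\|\sum_j\big(e^{-i\Theta_j^\varepsilon(t)}-1\big)\varphi_j^\varepsilon(t)\Big\|\gtrsim D_\gamma(\varepsilon)$$
for small $\varepsilon$. Since $\sqrt\varepsilon=o(D_\gamma(\varepsilon))$ for $\gamma\le1$, the first bound in (6) gives $\|\psi^\varepsilon(t)-\sum_j\varphi_j^\varepsilon(t)\|\gtrsim D_\gamma(\varepsilon)$. ∎

**A remaining question.** I do not know whether (4) holds for large coupling along hyperbolic trajectories that do not satisfy (R).
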